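\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}\newcommand{\cE}{\mathcal E}\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

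\begin{document}

\title[Discrete optimal transport on degenerate random graphs]{Stochastic homogenization of discrete optimal transport on degenerate random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the large-scale limit of the dynamical optimal transport action on stationary ergodic graphs in $\R^n$ whose holes, edge lengths, vertex degrees and weights may all be unbounded. We require only that a local length scale belongs to the Lorentz space $L^{n-1,1}$, and we show that on the lattice no weaker tail condition suffices. The result covers the Poisson--Delaunay graph and supercritical percolation clusters with arbitrary i.i.d.\ weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Benamou--Brenier formula expresses the Kantorovich distance $W_2$ as a minimal kinetic action. Maas \cite{Maas} and Mielke \cite{Mielke} introduced an analogous action on graphs, which turns reversible Markov chains into gradient flows of the entropy. What this action looks like from far away depends delicately on the graph.

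Gigli and Maas \cite{GiM} obtain $W_2$ in the limit of fine cubic lattices, and Garc\'ia Trillos \cite{GT} does so for point clouds with diverging degrees. For finite-volume meshes, Gladbach, Kopfer and Maas \cite{GKM} find that this requires an isotropy condition. For periodic graphs the limit is given by a cell problem \cite{GKMP}.

The closest work to ours is that of Gladbach and Kopfer \cite{GK}, who prove $\Gamma$-convergence on stationary random graphs. They need uniform bounds on the size of holes, the length of detours, the edge lengths and the vertex degrees, as well as two-sided bounds on the weights. They suggest that moment conditions might replace the bounds on edge lengths and degrees. Their proof builds on the work of Gladbach, Maas and Portinale \cite{GMP} on flow problems with linear growth, where Poisson vertex sets are named as an open case. For other energies, irregular random geometries have been treated: see \cite{BC} for Dirichlet energies on Poisson clouds and \cite{BMM} for Hamilton--Jacobi--Bellman equations on continuum percolation clusters.

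In this article we remove all of these uniform bounds. The degrees need no moment condition. The other upper bounds are replaced by a single integrability condition, which is optimal on the lattice. Its exponent is $n-1$, one less than in Boivin's shape theorem for stationary first-passage percolation \cite{Boivin}.

We use neither the blow-up method nor the cell problem of \cite{GK}, and work with the dual problem instead. Several ingredients have predecessors.

First, our cell formula is analogous to the corrector formulas of Lions and Souganidis \cite{LS} and Krishnan \cite{Kri}. We construct correctors by averaging translated optimizers, as Damron and Hanson \cite{DH} do for Busemann functions. Duality for the discrete action is developed in \cite{EMW}.

Second, we control correctors only on well-chosen hyperplanes. Gaining a dimension in this way is an idea of Bella and Sch\"affner \cite{BS}, and of Berger and Biskup \cite{BB} in the plane, for harmonic correctors. Our correctors satisfy no maximum principle and need not be uniformly sublinear. We repair them by a truncation which decreases every edge gradient.

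Third, for the upper bound we send a long pulse of mass through a chain of static flows. This needs only first moments.

\subsection{Main result}
Let $(\cX,\cE)$ be a stationary ergodic graph in $\R^n$ with weights $\sigma_e\in(0,\infty)$ and mean functions $\theta_e$. On the rescaled graph $(\cX_\eps,\cE_\eps)=(\eps\cX,\eps\cE)$ we consider the action of \cite{GK},
\[
\cA_\eps(m,J)=\int_0^1\sum_{(x,y)\in\cE_\eps}\sigma_{xy}\frac{|x-y|^2J_t(x,y)^2}{\theta_{xy}(m_t(x),m_t(y))}\,dt,
\qquad \partial_tm+\dive J=0 .
\]
The limit is
\[
A(\rho,j)=\int_{(0,1)\times\R^n} f\Big(\frac{dj}{d\rho}\Big)\,d\rho,\qquad f=N^2,
\]
where $N$ is the deterministic seminorm given by the cell formula \eqref{eq:cell}. Precise definitions are in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:graph}, the following holds almost surely.
\begin{enumerate}
\item Lower bound: If $(m^\eps,J^\eps)\to(\rho,j)$ along any sequence $\eps\to0$, then
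\[
\liminf_{\eps\to0}\cA_\eps(m^\eps,J^\eps)\ge A(\rho,j).
\]
\item Upper bound: For every finite action curve $(\rho,j)$ and every $\eta>0$ there are curves $(m^\eps,J^\eps)\to(\rho,j)$ with
\[
\limsup_{\eps\to0}\cA_\eps(m^\eps,J^\eps)\le A(\rho,j)+\eta .
\]
Moreover $m^\eps_t\to\rho_t$ narrowly for every $t$, and $\max_tW_2(m_t^\eps,\rho_t)\to0$ if $\rho_0$ has finite second moment.
\end{enumerate}
If Assumption \ref{ass:coercive} holds as well, then $N$ is a norm, every limit of curves with bounded action is a finite action curve, and one can take $\eta=0$ in (2).
\end{theorem}

Thus on finite action curves the sequential lower and upper $\Gamma$-limits both equal $A$, even if $N$ degenerates. Without Assumption \ref{ass:coercive} we do not claim that the infimum defining the upper limit is attained. Both assumptions hold in the setting of \cite{GK}.

The integrability in Assumption \ref{ass:graph} cannot be weakened.

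\begin{theorem}\label{thm:sharp}
Let $n\ge2$ and let $g:[0,\infty)\to[0,1]$ be nonincreasing. Consider stationary ergodic weights $\sigma\ge1$ on the nearest-neighbor graph $\Z^n$ such that $\PP(\sqrt{\sigma_e}>t)\le g(t)$ for all edges $e$ and all large $t$.
\begin{enumerate}
\item If $\int_0^\infty g^{1/(n-1)}\,dt<\infty$, then Assumptions \ref{ass:graph} and \ref{ass:coercive} hold for all such weights.
\item If $\int_0^\infty g^{1/(n-1)}\,dt=\infty$, then there are such weights for which, almost surely and for any choice of means, $\cA_\eps$ has no $\Gamma$-limit as $\eps\to0$.
\end{enumerate}
\end{theorem}

In particular, for $n=2$ the sharp condition is $\E\sqrt{\sigma_e}<\infty$. For $n\ge3$ every moment of $\sigma_e$ of order larger than $\frac{n-1}2$ suffices, and the moment of order $\frac{n-1}2$ does not. Independent weights need no moments at all.

\begin{theorem}\label{thm:examples}
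Let $n\ge2$. Let $(\cX,\cE)$ be the Delaunay graph of a homogeneous Poisson process, or the infinite cluster of supercritical Bernoulli bond percolation on $\Z^n$. Equip it with i.i.d.\ weights of an arbitrary law on $(0,\infty)$ and with a fixed symmetric mean. Then, after a dilation, Assumptions \ref{ass:graph} and \ref{ass:coercive} hold. If the weights are bounded above, so does the hypothesis of Corollary \ref{cor:main}(3).
\end{theorem}

A dilation only reparametrizes $\eps$, so all of Theorem \ref{thm:main} applies to these graphs.

In our generality, a bound on the action need not make the fluxes compact. The minimal actions converge nonetheless. Let $\cW_\eps(m_0,m_1)^2$ be the infimum of $\cA_\eps$ over curves from $m_0$ to $m_1$. Let $C_f(\rho_0,\rho_1)$ be the optimal transport cost for the cost function $f(y-x)$.

\begin{cor}\label{cor:main}
Suppose that Assumption \ref{ass:graph} holds and that $N$ is a norm. Almost surely, for all $\rho_0,\rho_1\in\cP(\R^n)$:
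\begin{enumerate}
\item $\liminf\cW_\eps(m^\eps_0,m^\eps_1)^2\ge C_f(\rho_0,\rho_1)$ whenever $m^\eps_i\to\rho_i$ narrowly.
\item There are $m_i^\eps\to\rho_i$ with $\cW_\eps(m^\eps_0,m^\eps_1)^2\to C_f(\rho_0,\rho_1)$.
\item Suppose that $r(0)+\max_{x\in\cX\cap Q_0}d(x,a(0))\in L^q$ for some $q>n$, in the notation of Assumption \ref{ass:graph}. If the $\rho_i$ have finite second moments, then $\cW_\eps(m^\eps_0,m^\eps_1)^2\to C_f(\rho_0,\rho_1)$ whenever $W_2(m_i^\eps,\rho_i)\to0$.
\end{enumerate}
\end{cor}

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions on the graph geometry}
Our graphs are undirected and connected, with locally finite vertex set $\cX\subset\R^n$ and finite degrees. We identify an edge $e$ with a segment of length $|e|$, and a path with a polygonal curve. Let $d$ be the path metric in which $e$ has length $(1+\sqrt{\sigma_e})|e|$, so that $d(x,y)\ge|x-y|$. We write $Q_z=z+[-\frac12,\frac12]^n$ and $B_R=B(0,R)$.

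The graph, weights and means depend measurably on a point $\omega$ of a standard probability space with an ergodic measure-preserving action $(\tau_z)_{z\in\Z^n}$. Replacing $\omega$ by $\tau_z\omega$ translates them by $-z$. A random field is \emph{stationary} if it has the form $g(z)=g_0(\tau_z\omega)$. We use the ergodic theorem in the following form. If $g\geq0$ is stationary and integrable, then almost surely, for all $R,\delta>0$, the averages of $g$ over lattice cubes of side $\lfloor\delta/\eps\rfloor$ in $B_{R/\eps}$ tend to $\E g(0)$ uniformly as $\eps\to0$.

\begin{assumption}\label{ass:graph}
There are random vertices $a(z)\in\cX$ and numbers $r(z)\ge1$, $z\in\Z^n$, such that $(a(z)-z,r(z))$ is stationary and:
\begin{enumerate}
\item $|a(z)-z|\le r(z)$, and $d(a(z),a(z'))\le r(z)$ whenever $|z-z'|=1$.
\item Every path that meets $Q_z$ and has diameter larger than $r(z)$ contains a vertex $x$ with $d(x,a(z))\le r(z)$.
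\item $\int_0^\infty\PP(r(0)>t)^{1/\max(n-1,1)}\,dt<\infty$.
\end{enumerate}
\end{assumption}

The first point provides a coarse copy of $\Z^n$ in the graph. The second says that a long path cannot stay insulated from this copy, although single vertices may be arbitrarily hard to reach. For $n\ge 2$ the third says that $r(0)\in L^{n-1,1}$. It implies that $r(0)$ and $r(0)^{n-1}$ are integrable.

For $e=(x,y)$ put $\beta_e=|e|\sqrt{\sigma_e/\max(\deg x,\deg y)}$.

\begin{assumption}\label{ass:coercive}
There is $\kappa>0$ such that, with probability tending to one as $|z|\to\infty$, every self-avoiding path $\gamma$ from $a(0)$ to $a(z)$ satisfies $\sum_{e\in\gamma}\beta_e\ge\kappa\sum_{e\in\gamma}|e|$.
\end{assumption}

\begin{rem}
Under the hypotheses of \cite[Theorem 1.1]{GK}, Assumption \ref{ass:graph} holds with $a(z)$ a vertex nearest to $z$ and with constant $r$. Assumption \ref{ass:coercive} then holds edge by edge. By uniqueness of $\Gamma$-limits, our $f$ is the energy density of \cite{GK} in that case. Stationary graphs that are not ergodic are handled by ergodic decomposition: condition (3) passes to almost every component by Jensen's inequality.
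\end{rem}

\subsection{Action functional}
Each mean $\theta_e:[0,\infty)^2\to[0,\infty)$ is continuous, concave, positively $1$-homogeneous and nondecreasing, with $\theta_e(1,1)=1$. Hence it lies between the minimum and the maximum of its arguments.

We fix an orientation $e=(x,y)$ of each edge, and from now on sums run over each edge once. Write
\[
J_e=J(x,y)=-J(y,x),\quad \nabla_e\phi=\phi(y)-\phi(x),\quad \theta_e(m)=\theta_e(m(x),m(y)),
\]
and $\dive J(x)=\sum_{y\sim x}J(x,y)$. For $m\ge0$ let $|m|=\sum_xm(x)$ and
\[
F(m,J)=\sum_e\frac{\ell_e^2J_e^2}{\theta_e(m)},\qquad \ell_e^2=2\sigma_e|e|^2,\qquad \Len(J)=\sum_e|e||J_e| ,
\]
with $0/0=0$. The factor $2$ accounts for the two orientations in \cite{GK}. The function $F$ is jointly convex and $1$-homogeneous, hence subadditive.

A \emph{curve} is a pair $(m_t,J_t)$ with $m_t\in\cP(\cX)$, each $m_t(x)$ absolutely continuous and each $J_{t,e}$ integrable in $t$, which solves $\partial_tm+\dive J=0$. Its action is $\cA=\int F(m_t,J_t)\,dt$, and its \emph{length} is $\int\Len(J_t)\,dt$. The time interval is $[0,1]$ unless stated otherwise. A subscript $\eps$ refers to the rescaled graph.

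\subsection{Continuous embedding}
As in \cite{GK}, let $\iota J=\sum_{e=(x,y)}J_e\frac{y-x}{|y-x|}\mathcal H^1|_e$. Every curve satisfies $\partial_tm+\dive\iota J=0$ in distributions.

We write $(m^\eps,J^\eps)\to(\rho,j)$ if $m^\eps\to\rho$ and $\iota J^\eps\to j$ narrowly on $(0,1)\times\R^n$ and the lengths stay bounded. The last condition follows from narrow convergence by the uniform boundedness principle, unless distinct edges overlap along a segment. In the setting of \cite{GK} it also follows from a bound on the action.

A \emph{finite action curve} is a distributional solution of $\partial_t\rho+\dive j=0$ with $\rho=dt\otimes\rho_t$, where $\rho_t\in\cP(\R^n)$ is narrowly continuous in $t$, and $j=v\rho$ with $v\in L^2(\rho)$. For other pairs, $dj/d\rho$ denotes the density of the absolutely continuous part of $j$.

\subsection{A-priori bounds}
We recall the two-point construction of \cite{Maas}. On the curve $(1-u_t)\delta_x+u_t\delta_y$ along an edge $e$, the energy is at most $\ell_e^2\dot u^2/\min(u,1-u)$. Since $\int_0^1\min(u,1-u)^{-1/2}du=\sqrt8$, a unit mass can cross $e$ in time $s$ with action at most $16\sigma_e|e|^2/s$. Following a $d$-geodesic gives the next lemma.

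\begin{lemma}\label{lem:path}
There is a curve from $\delta_x$ to $\delta_y$ of duration $4d(x,y)$ and action at most $4d(x,y)$. It is supported on a path whose Euclidean length equals the length of the curve and is at most $d(x,y)$.
\end{lemma}

For $\phi:\cX\to\R$ define
\[
H(\phi)=\sup_{m\in\cP(\cX)}\sum_e\frac{\theta_e(m)}{\ell_e^2}(\nabla_e\phi)^2 .
\]
This function is convex, lower semicontinuous under pointwise convergence, and nondecreasing in each $|\nabla_e\phi|$. Testing with $m=\frac12(\delta_x+\delta_y)$ on each edge shows that
\begin{equation}\label{eq:lip}
H(\phi)\le1\quad\Longrightarrow\quad|\phi(x)-\phi(y)|\le2d(x,y).
\end{equation}
If $0\le g_e\le\min(g(x),g(y))$ for all $e=(x,y)$, then $g_e\theta_e(m)\le\theta_e(gm)$, and therefore
\begin{equation}\label{eq:local}
\sum_eg_e\frac{\theta_e(m)}{\ell_e^2}(\nabla_e\phi)^2\le H(\phi)\sum_xg(x)m(x).
\end{equation}

On finitely supported flows consider the norm
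\[
\|J\|=\inf_{m\in\cP(\cX)}\sqrt{F(m,J)}=\inf_{m\ge0}\tfrac12\big(F(m,J)+|m|\big).
\]
Since $\sum_e\theta_e(m)\beta_e^2/\ell_e^2\le|m|$, the Cauchy--Schwarz inequality gives $\sum_e\beta_e|J_e|\le\|J\|$.

\begin{lemma}\label{lem:dual}
For $x,y\in\cX$,
\[
D(x,y):=\max_{H(\phi)\le1}\big(\phi(y)-\phi(x)\big)=\inf\{\|J\|:\dive J=\delta_x-\delta_y\}.
\]
\end{lemma}

\begin{proof}
If $H(\phi)\le1$, then $\phi(y)-\phi(x)=\sum_e\nabla_e\phi\,J_e\le\|J\|$ by Cauchy--Schwarz.

Conversely, $\mu\mapsto\inf\{\|J\|:\dive J=-\mu\}$ is a seminorm on finitely supported functions of total mass zero. The Hahn--Banach theorem gives $\phi$ such that $\phi(y)-\phi(x)$ equals the infimum in the statement and $\sum_e\nabla_e\phi\,J_e\le\|J\|$ for all $J$. Fix $m\in\cP(\cX)$ and a finite set of edges. Take $J_e=\theta_e(m)\nabla_e\phi/\ell_e^2$ on this set and $J_e=0$ elsewhere. Then $h=\sum_e\nabla_e\phi\,J_e=F(m,J)$ satisfies $h\le\sqrt h$. Hence $H(\phi)\le1$.
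\end{proof}

Removing directed cycles from $J$ decreases every $|J_e|$. An acyclic unit flow from $x$ to $y$ is a convex combination, without cancellation, of self-avoiding paths from $x$ to $y$. So on the event in Assumption \ref{ass:coercive}, every acyclic unit flow from $a(0)$ to $a(z)$ satisfies
\begin{equation}\label{eq:coercive}
\kappa|a(z)-a(0)|\le\kappa\Len(J)\le\|J\| .
\end{equation}

\subsection{Cell formula}
\begin{defi}
A \emph{corrector} is a random function $\phi_\omega:\cX_\omega\to\R$ such that almost surely $\phi(a(0))=0$, $H(\phi)\le1$, and $\phi_{\tau_z\omega}(\cdot-z)-\phi_\omega$ is constant for each $z\in\Z^n$. Its \emph{slope} is the vector $p$ with $\E\phi(a(z))=p\cdot z$ for all $z\in\Z^n$.
\end{defi}

The set $\cB$ of all slopes is convex and symmetric, and it is bounded by \eqref{eq:lip}. We define
\begin{equation}\label{eq:cell}
N(v)=\sup_{p\in\cB}p\cdot v,\qquad f(v)=N(v)^2 .
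\end{equation}
We fix a dense sequence $(p_i)$ in $\cB$.

\begin{prop}\label{prop:cell}
For $v\in\Z^n$ we have $N(v)=\lim_{L\to\infty}\frac1L\E D(a(0),a(Lv))$. Under Assumption \ref{ass:coercive}, $N\ge\kappa|\cdot|$.
\end{prop}

\begin{proof}
The limit, which we call $\mu$, exists by subadditivity. Testing with correctors gives $\mu\ge N(v)$.

For the converse, select measurably a maximizer $\phi^{L,0}$ for $D(a(0),a(Lv))$. Put $\phi^{L,z}_\omega=\phi^{L,0}_{\tau_z\omega}(\cdot-z)$. Let $\pi_L$ be the law of $-(\xi+kv)$, where $\xi$ and $k$ are independent and uniform on $\{1,\dots,\lfloor\sqrt L\rfloor\}^n$ and $\{0,\dots,L-1\}$. Set
\[
\phi_L=\sum_z\pi_L(z)\big(\phi^{L,z}-\phi^{L,z}(a(0))\big).
\]
By convexity, $H(\phi_L)\le1$. By stationarity the sum over $k$ telescopes, and \eqref{eq:lip} gives
\[
\E\phi_L(a(v))=\frac1L\E\big[\phi^{L,0}(a(\xi+Lv))-\phi^{L,0}(a(\xi))\big]\ge\mu-CL^{-1/2}.
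\]
For fixed $z$, the increments between $x$ and $y$ of $\phi_{L,\omega}$ and of $\phi_{L,\tau_z\omega}(\cdot-z)$ differ by at most $2d(x,y)\|\pi_L-\pi_L(\cdot-z)\|_{\ell^1}$. This tends to zero as $L\to\infty$.

Enumerate the vertices measurably as $x_1,x_2,\dots$. The functions $(\omega,k)\mapsto\phi_L(x_k)/(1+d(x_k,a(0)))$ are bounded by $2$. Apply Mazur's lemma in $L^2(\Omega\times\N)$, giving $k$ the weight $2^{-k}$. We obtain convex combinations of the $\phi_L$, with indices tending to infinity, that converge almost surely at every vertex. By the preceding estimates and the lower semicontinuity of $H$, the limit is a corrector. By dominated convergence its slope satisfies $p\cdot v\ge\mu$.

The last claim follows from Lemma \ref{lem:dual} and \eqref{eq:coercive}, because $(a(Lv)-a(0))/L\to v$ in probability.
\end{proof}

\subsection{Sublinearity of truncated correctors}
We use the ergodic theorem for cocycles of Boivin and Derriennic \cite{BD}: if a random function on $\Z^k$ has stationary ergodic increments belonging to $L^{k,1}$, then almost surely it differs from a linear function by $o(|z|)$. By ergodic decomposition, this remains true without ergodicity, with a random linear function.

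\begin{lemma}\label{lem:barrier}
Let $\phi$ be a corrector with slope $p$, and let $u(z)=\phi(a(z))-p\cdot z$. Almost surely, for every $\delta>0$ and all large $R$, every connected set $S\subset B_R$ of diameter at least $\delta R$ meets a cube $Q_z$ with $r(z)+|u(z)|\le\delta R/4$.
\end{lemma}

\begin{proof}
The increments of $u$ are stationary, centered, and bounded by $2r+|p|$. By Birkhoff's theorem, $u(ke_i)/k$ converges almost surely and in $L^1$ as $|k|\to\infty$. The limit is invariant under every $\tau_w$, because $(u(w+ke_i)-u(ke_i))/k\to0$ in probability. So it equals its mean, which is zero.

Let $Z(w)=\{z\in\Z^n:z_i=w_i\text{ for some }i\}$. Apply the theorem of Boivin and Derriennic on each coordinate hyperplane, where the linear part vanishes by the previous paragraph. Apply also the Borel--Cantelli lemma to $r$, using $\E r(0)^{n-1}<\infty$. We get $r(z)+|u(z)|=o(|z|)$ on $Z(0)$ almost surely. For $n=1$ this step is void, since $Z(0)=\{0\}$.

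Given $\eta>0$, call $w$ \emph{good} if
\[
r(z)+|u(z)-u(w)|\le M+\eta|z-w|\qquad\text{for all }z\in Z(w).
\]
This is a stationary event, and we fix $M$ so that it has positive probability. For large $R$, the ergodic theorem gives a good point in every cube of side $\delta R/(2\sqrt n)$ in $[-2R,2R]^n$.

Some coordinate projection of $S$ contains an interval of that length. Hence there are a good $w\in[-2R,2R]^n$ and an index $i$ such that $S$ meets the hyperplane $\{y_i=w_i\}$. So $S$ meets a cube $Q_z$ with $z\in Z(w)$. Since also $w_1e_1\in Z(w)$,
\[
r(z)+|u(z)|\le2M+C\eta R+|u(w_1e_1)|\le C\eta R+o(R).
\]
It remains to choose $\eta$ small.
\end{proof}

\begin{prop}\label{prop:sublinear}
Almost surely, the following holds as $\eps\to0$.
\begin{enumerate}
\item The maximal length of the edges of $\cE_\eps$ meeting any given compact set tends to zero.
\item For each $i$ there are functions $\phi_i^\eps:\cX_\eps\to\R$ with $H_\eps(\phi_i^\eps)\le1$ and $\phi^\eps_i(x)-p_i\cdot x\to0$ uniformly on bounded sets.
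\end{enumerate}
\end{prop}

\begin{proof}
We work on the unscaled graph. Let $\phi$ be a corrector with slope $p=p_i$, let $\delta\le\frac14$, and let $R$ be large.

Suppose that an edge of length at least $4\delta R$ meets $B_{R/2}$. It contains a segment of length $\delta R$ in $B_R$ whose distance from both endpoints is at least $\delta R$. This segment meets a cube $Q_z$ with $r(z)\le\delta R/4$. By Assumption \ref{ass:graph}(1) and (2), applied to the edge, an endpoint lies within $2r(z)\le\delta R/2$ of $z$. This is a contradiction for large $R$, and (1) follows.

Let
\[
U=\{x\in\cX:|\phi(x)-p\cdot x|>(1+|p|)\delta R\}.
\]
Consider a path that starts at $x\in B_{R/4}$ and leaves $B(x,\delta R)$. An initial arc of it meets a cube $Q_z$ as in Lemma \ref{lem:barrier}. So the path contains a vertex $y$ with $d(y,a(z))\le r(z)$, and
\[
|\phi(y)-p\cdot y|\le2r(z)+|u(z)|+2|p|r(z)\le(1+|p|)\delta R .
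\]
Thus $y\notin U$. Consequently, for $x\in U\cap B_{R/4}$, the graph component $V$ of $x$ in $U$ lies in $B(x,\delta R)$. Its outer vertex boundary $\partial V$ is nonempty, disjoint from $U$, and contained in $B(x,5\delta R)$.

On each such component $V$, replace $\phi$ by its nearest-point projection onto the interval $[\min_{\partial V}\phi,\max_{\partial V}\phi]$. Call the resulting function $\tilde\phi$. The projection is $1$-Lipschitz and fixes the values on $\partial V$. Hence $|\nabla_e\tilde\phi|\le|\nabla_e\phi|$ for every edge, and $H(\tilde\phi)\le1$. Moreover,
\[
|\tilde\phi(x)-p\cdot x|\le(1+6|p|)\delta R\qquad\text{on }\cX\cap B_{R/4}.
\]
Since $H_\eps(\eps\tilde\phi(\cdot/\eps))=H(\tilde\phi)$, a diagonal argument in $\delta$ and $\eps R$ proves (2).
\end{proof}

\section{Proof of Corollary \ref{cor:main}}

\emph{Proof of (1).} Let $Px=(p_i\cdot x)_{i\le k}$ and $\Phi^\eps=(\phi_i^\eps)_{i\le k}$. Since $N$ is a norm, for any $\eta\in(0,1)$ we can choose $k$ so that $|Px|_\infty\ge(1-\eta)N(x)$. Let $\psi\in C_c^\infty([0,1]\times\R^k)$ satisfy
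\begin{equation}\label{eq:HJ}
\partial_t\psi+\tfrac14|\nabla\psi|_1^2\le0 .
\end{equation}
Put $\zeta_t=\one_{B_R}\,\psi_t\circ\Phi^\eps$. We take $R$ so large that $\zeta_t$ vanishes outside $B_{R/2}$ for all small $\eps$.

By Proposition \ref{prop:sublinear}, $\nabla_e\Phi^\eps\to0$ uniformly on the edges in $B_R$. Hence $|\nabla_e\zeta_t|\le\sum_i\lambda_i(e)|\nabla_e\phi_i^\eps|$ on these edges, with coefficients satisfying $\lambda_i(e)\le|\partial_i\psi_t(\Phi^\eps(x))|+o(1)$ at both endpoints $x$. By Cauchy--Schwarz,
\[
(\nabla_e\zeta_t)^2\le\sum_i|\lambda(e)|_1\lambda_i(e)(\nabla_e\phi^\eps_i)^2 .
\]
Applying \eqref{eq:local} to each $\phi_i^\eps$ gives, uniformly in $t$ and $m\in\cP(\cX_\eps)$,
\[
\sum_e\frac{\theta_e(m)}{\ell_e^2}(\nabla_e\zeta_t)^2\le\sum_{x\in B_R}|\nabla\psi_t(\Phi^\eps(x))|_1^2\,m(x)+o(1).
\]
Young's inequality and \eqref{eq:HJ} now yield, for every curve,
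\[
\langle\zeta_1,m_1\rangle-\langle\zeta_0,m_0\rangle=\int_0^1\Big(\langle\partial_t\zeta,m\rangle+\sum_e\nabla_e\zeta\,J_e\Big)dt\le\cA_\eps(m,J)+o(1).
\]
Therefore $\liminf\cW_\eps(m_0^\eps,m_1^\eps)^2\ge\langle\psi_1,P_\#\rho_1\rangle-\langle\psi_0,P_\#\rho_0\rangle$.

For Lipschitz $\psi_0$ with compact support, the Hopf--Lax function $\psi_t(\xi)=\inf_{\xi'}\psi_0(\xi')+|\xi-\xi'|^2_\infty/t$ is Lipschitz, has bounded support for bounded times, and satisfies \eqref{eq:HJ} almost everywhere. By mollification the last inequality holds for it too.

By Kantorovich duality \cite[Theorem 5.10]{Villani}, the supremum of the right-hand side over such $\psi_0$ is the optimal cost between $P_\#\rho_0$ and $P_\#\rho_1$ for $|\xi-\xi'|_\infty^2$. Compact support is no restriction here: shift a bounded $\psi_0$ to be nonpositive and multiply it by cutoffs, which can only increase $\psi_1$. This cost is at least $(1-\eta)^2C_f(\rho_0,\rho_1)$, and $\eta$ is arbitrary.

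\emph{Proof of (2).} If $C_f<\infty$, apply Theorem \ref{thm:main}(2) to the displacement interpolation of an optimal coupling. By Jensen's inequality its action is at most $C_f$. Let $\eta\to0$ along a diagonal sequence and use (1). If $C_f=\infty$, any approximations will do; they exist by Theorem \ref{thm:main}(2) for constant curves.

\emph{Proof of (3).} Let $\hat r$ be the stationary field in the hypothesis. The ergodic theorem gives $\sum_{|z|\le R}\hat r(z)^q\le C_\omega R^n$ for all $R\ge1$. The discrete Morrey inequality, applied to $z'\mapsto d(a(z),a(z'))$, then implies
\[
\eps\,d(x/\eps,y/\eps)\le C_\omega(\eps+|x-y|)^{1-n/q}(\eps+|x|+|y|)^{n/q}\qquad(x,y\in\cX_\eps).
\]
By Lemma \ref{lem:path} and convexity, $\cW_\eps(m,m')^2$ is at most $16$ times the integral of the square of the left-hand side against any coupling of $m$ and $m'$. By H\"older's inequality, $\cW_\eps(m^\eps,\tilde m^\eps)\to0$ whenever $W_2(m^\eps,\tilde m^\eps)\to0$ and the second moments are bounded. The approximations in (2) can be chosen to converge in $W_2$, so the triangle inequality for $\cW_\eps$ finishes the proof. \qed

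\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof of the lower bound}
The following statement is deterministic.

\begin{prop}\label{prop:lower}
Suppose that the two conclusions of Proposition \ref{prop:sublinear} hold along a sequence $\eps\to0$ for some vectors $p_1,p_2,\dots$. If $(m^\eps,J^\eps)\to(\rho,j)$ and $v=dj/d\rho$, then
\[
\liminf_{\eps\to0}\cA_\eps(m^\eps,J^\eps)\ge\int\sup_i(p_i\cdot v)^2\,d\rho .
\]
If the left-hand side is finite, then $p_i\cdot j\ll\rho$ for all $i$.
\end{prop}

\begin{proof}
Let $\zeta\in C_c^\infty((0,1)\times\R^n)$ and $\chi=\phi_i^\eps-p_i\cdot x$. A bar denotes the average over the two endpoints of an edge, so that $\nabla_e(\zeta\chi)=\bar\zeta_e\nabla_e\chi+\bar\chi_e\nabla_e\zeta$. The continuity equation gives
\[
\int_0^1\sum_e\bar\zeta_e\nabla_e\chi\,J^\eps_e\,dt=-\int_0^1\Big(\langle\chi\,\partial_t\zeta,m^\eps\rangle+\sum_e\bar\chi_e\nabla_e\zeta\,J^\eps_e\Big)dt .
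\]
The right-hand side tends to zero, since $\chi\to0$ locally uniformly and the lengths are bounded. As the edges meeting the support of $\zeta$ become short, we obtain
\begin{equation}\label{eq:flux}
\int_0^1\sum_e\bar\zeta_e\nabla_e\phi_i^\eps\,J_e^\eps\,dt\longrightarrow\int\zeta\,p_i\cdot dj .
\end{equation}

Now take test functions $\zeta_1,\dots,\zeta_k$ with disjoint supports. For small $\eps$, at most one $\bar\zeta_{i,e}$ is nonzero for each $t$ and $e$. By Young's inequality and \eqref{eq:local}, we have for all $t$
\begin{align*}
2\sum_{i,e}\bar\zeta_{i,e}\nabla_e\phi_i^\eps J^\eps_e
&\le F_\eps(m^\eps,J^\eps)+\sum_{i,e}\bar\zeta_{i,e}^2\frac{\theta_e(m^\eps)}{\ell_e^2}(\nabla_e\phi_i^\eps)^2\\
&\le F_\eps(m^\eps,J^\eps)+\sum_i\langle\zeta_i^2,m^\eps\rangle+o(1),
\end{align*}
with a uniform error term. Integrating in time and using \eqref{eq:flux},
\[
\liminf_{\eps\to0}\cA_\eps(m^\eps,J^\eps)\ge\sum_{i=1}^k\Big(2\int\zeta_i\,p_i\cdot dj-\int\zeta_i^2\,d\rho\Big).
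\]
By approximation in $L^2(\rho+|j|)$, this extends to bounded Borel functions $\zeta_i$ that are nonzero on disjoint sets. Choose a set of full $\rho$-measure that is null for the singular part of $j$. On the part of it where $i$ is the first index maximizing $(p_i\cdot v)^2$ among $1,\dots,k$, let $\zeta_i$ be a truncation of $p_i\cdot v$. Removing the truncation and letting $k\to\infty$ gives the first claim. Functions $\zeta_i$ that vanish $\rho$-almost everywhere give the second.
\end{proof}

Since $\sup_i(p_i\cdot v)^2=f(v)$, Propositions \ref{prop:sublinear} and \ref{prop:lower} prove Theorem \ref{thm:main}(1). Under Assumption \ref{ass:coercive}, $N$ is a norm by Proposition \ref{prop:cell}. A bound on the action then forces $j=v\rho$ with $v\in L^2(\rho)$. The continuity equation passes to the limit, so $(\rho,j)$ is a finite action curve.

\subsection{Proof of the upper bound}

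\emph{Step 1: Links.} We work on the unscaled graph. For $\Lambda>0$ consider the pulse $\psi(t)=\frac2\Lambda\sin^2(\pi t/\Lambda)\one_{[0,\Lambda]}(t)$. It satisfies
\[
\int\psi=1,\qquad\int\frac{\dot\psi^2}\psi=\frac{4\pi^2}{\Lambda^2},\qquad\int|\dot\psi|\le\frac{2\pi}\Lambda .
\]
A \emph{link} from $x$ to $y$ with \emph{delay} $s\ge0$ is a pair $(m_t,J_t)_{t\in\R}$ with $m_t\ge0$, supported on a finite subgraph and vanishing for $t\notin[0,\Lambda+s]$, such that
\[
\partial_tm_t+\dive J_t=\psi(t)\delta_x-\psi(t-s)\delta_y .
\]
Its \emph{cost} is $\frac12\big(s+\int F(m_t,J_t)\,dt\big)$, and its length is $\int\Len(J_t)\,dt$. Testing with affine functions shows that its length is at least $|x-y|$.

Consider a chain of links from $x_0$ to $x_1$, from $x_1$ to $x_2$, and so on up to $x_k$, with costs $c_i$ and total delay $s$. Shift each link in time by the sum of the preceding delays, and add them all. Add also the masses
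\[
\Big(\int_t^\infty\psi\Big)\delta_{x_0}+\Big(\int_{-\infty}^{t-s}\psi\Big)\delta_{x_k}.
\]
The source terms cancel, and we obtain a curve from $\delta_{x_0}$ to $\delta_{x_k}$ of duration $\Lambda+s$. Its action is at most the sum of the actions of the links. Rescaling time to $[0,1]$ multiplies the action by $\Lambda+s$. By the inequality between geometric and arithmetic means, the rescaled curve satisfies
\begin{equation}\label{eq:chain}
\sqrt{\cA}\le\frac\Lambda2+\sum_ic_i .
\end{equation}

We use two kinds of links. The \emph{slow link} is obtained by extending the curve of Lemma \ref{lem:path} by zero and convolving it in time with $\psi$. By Jensen's inequality its cost is at most $4d(x,y)$. Its length is at most $d(x,y)$. For $x=y$ it is the zero link.

For the \emph{fast link}, let $\dive J=\delta_x-\delta_y$. Let $m$ be positive exactly on the vertices of a finite connected subgraph that contains $x$ and the support of $J$. Put $s=|m|$, and choose a flow $K$ on this subgraph with $\dive K=s\delta_x-m$. Then $F(m,K)<\infty$. Define
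\[
b(t)=\frac1s\int_0^s\psi(t-u)\,du,\qquad m_t=b(t)m,\qquad J_t=\psi(t-s)J+\dot b(t)K .
\]
Since $s\dot b=\psi-\psi(\cdot-s)$, this is a link with delay $s$.

Let $g(t)=\frac1s\int_0^s|\dot\psi(t-u)|\,du$. Then $|\dot b|\le g$ and $|\psi(\cdot-s)-b|\le sg$. Jensen's inequality gives $\int g^2/b\le4\pi^2/\Lambda^2$. Write
\[
J_t=bJ+(\psi(t-s)-b)J+\dot bK
\]
and apply Minkowski's inequality. We find
\begin{equation}\label{eq:fast}
\begin{aligned}
\Big(\int F(m_t,J_t)\,dt\Big)^{1/2}&\le\Big(1+\frac{2\pi s}\Lambda\Big)\sqrt{F(m,J)}+\frac{2\pi}\Lambda\sqrt{F(m,K)},\\
\int\Len(J_t)\,dt&\le\Len(J)+\frac{2\pi}\Lambda\Len(K).
\end{aligned}
\end{equation}
As $\Lambda\to\infty$, the cost is therefore asymptotically at most $\frac12(F(m,J)+|m|)$. By Lemma \ref{lem:dual} and a small perturbation of $m$, this can be made arbitrarily close to $D(x,y)$.

\medskip
\emph{Step 2: A stationary choice of links.}

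\begin{lemma}\label{lem:links}
For each $v\in\Z^n\setminus\{0\}$ there are $L\in\N$, $M\ge1$, $\Lambda_0>0$ and a stationary field $c\ge0$ with $\E c(0)\le L(N(v)+1)$ such that the following holds. For all $\Lambda\ge\Lambda_0$ and $z\in\Z^n$ there is a link from $a(z)$ to $a(z+Lv)$ with cost at most $c(z)$ and length at most $Mc(z)$, supported within distance $\Lambda+c(z)$ of $a(z)$. Under Assumption \ref{ass:coercive} one can take $M=1+1/\kappa$.
\end{lemma}

\begin{proof}
Write $D_L$ and $d_L$ for the two distances between $a(0)$ and $a(Lv)$. The variables $d_L/L$ are dominated by averages of identically distributed integrable variables, so they are uniformly integrable. Hence there is $\delta>0$ such that $4\E[d_L\one_{G^c}]\le L/2$ for all $L$ and all events $G$ with $\PP(G^c)\le\delta$.

By Proposition \ref{prop:cell} we can fix $L$ with $\E D_L+2\le L(N(v)+\frac12)$. Under Assumption \ref{ass:coercive}, we also require \eqref{eq:coercive} to hold for $z=Lv$ with probability at least $1-\delta/2$.

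Choose data $m,J,K$ for a fast link with $J$ acyclic and $\frac12(F(m,J)+|m|)\le D_L+1$. Rational data suffice, so the choice can be made measurably. Let $G$ be the event that these data are supported in $B(a(0),\Lambda_0)$ and that, for $\Lambda=\Lambda_0$, the bounds \eqref{eq:fast} give cost at most $D_L+2$ and length at most $M(D_L+2)$. For large $M$ and $\Lambda_0$ we have $\PP(G^c)\le\delta$. Under Assumption \ref{ass:coercive}, the value $M=1+1/\kappa$ suffices by \eqref{eq:coercive}.

Use the fast link on $G$ and the slow link on $G^c$. If $a(0)=a(Lv)$, use the zero link instead. Set $c(0)=(D_L+2)\one_G+4d_L\one_{G^c}$, and translate this construction.
\end{proof}

\emph{Step 3: Polygons.}

\begin{prop}\label{prop:polygon}
For each $\eta\in(0,1)$ there is $M$ such that the following holds almost surely. For any $y_0,\dots,y_I\in\R^n$, with $\Delta_i=y_i-y_{i-1}$, there are vertices $x_i^\eps\in\cX_\eps$ converging to $y_i$ and finitely supported curves from $\delta_{x^\eps_{i-1}}$ to $\delta_{x^\eps_i}$ with these properties as $\eps\to0$:
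\begin{enumerate}
\item $\sqrt{\cA_\eps}\le N(\Delta_i)+\eta|\Delta_i|+o(1)$;
\item the length is at most $M|\Delta_i|+o(1)$;
\item the support lies in $B(y_{i-1},M|\Delta_i|+o(1))$.
\end{enumerate}
Under Assumption \ref{ass:coercive}, $M$ does not depend on $\eta$.
\end{prop}

\begin{proof}
Let $V=\{v\in\Z^n:|v|_\infty=k\}$. For $\Delta\ne0$, the point $k\Delta/|\Delta|_\infty$ is a convex combination of points of $V$ at distance at most $\sqrt n$ from it. So $\Delta=\sum\lambda_\alpha v_\alpha$ with $\lambda_\alpha>0$, $v_\alpha\in V$, and
\begin{equation}\label{eq:directions}
\sum\lambda_\alpha(N(v_\alpha)+2)\le N(\Delta)+C|\Delta|/k .
\end{equation}
Fix $k\ge C/\eta$. Apply Lemma \ref{lem:links} to each $v\in V$, with a common $\Lambda$. Replace every side of the polygon by its pieces $\lambda_\alpha v_\alpha$, and number all pieces consecutively. We write $L_\alpha$ and $c_\alpha$ for the objects associated with $v_\alpha$.

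Fix $\delta>0$. Put $q=\lfloor\delta/\eps\rfloor$ and $k_\alpha=\lfloor\lambda_\alpha/(\eps L_\alpha)\rfloor$. Let $C_1$ be a lattice cube of side $q$ with a corner nearest to $y_0/\eps$, and let $C_{\alpha+1}=C_\alpha+k_\alpha L_\alpha v_\alpha$. For $w\in C_\alpha$, the chain of $k_\alpha$ links from $a(w)$ in direction $v_\alpha$ has total cost at most
\[
S_\alpha(w)=\sum_{l=0}^{k_\alpha-1}c_\alpha(w+lL_\alpha v_\alpha).
\]
By the ergodic theorem, the average of $\eps S_\alpha$ over $C_\alpha$ converges to a limit which is at most $\lambda_\alpha(N(v_\alpha)+1)$. By Markov's inequality, the set
\[
G_\alpha=\{w\in C_\alpha:\eps S_\alpha(w)\le\lambda_\alpha(N(v_\alpha)+2)\}
\]
has asymptotic density at least $1/(N(v_\alpha)+2)$ in $C_\alpha$.

We next connect consecutive chains. Join any two points of $C_\alpha$ by changing one coordinate after the other. Each lattice edge is used by at most $q^{n+1}$ ordered pairs, so
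\[
q^{-2n}\sum_{w,w'\in C_\alpha}d(a(w),a(w'))\le nq\cdot q^{-n}\sum_{z\in C_\alpha}r(z)=O(q).
\]
Choose $w_\alpha\in G_\alpha$ independently and uniformly, and put $w_\alpha'=w_\alpha+k_\alpha L_\alpha v_\alpha\in C_{\alpha+1}$. Since the densities are bounded below, the expectation of
\[
\sum_\alpha\big(r(w_\alpha)+r(w'_\alpha)\big)+\sum_\alpha d(a(w_\alpha'),a(w_{\alpha+1}))
\]
is $O(q)$, with a constant independent of $\delta$. Fix a choice that achieves this bound, and join $a(w'_\alpha)$ to $a(w_{\alpha+1})$ by a slow link.

For each side of the polygon we now have a chain of links, and consecutive chains share an endpoint. After scaling by $\eps$, these endpoints are within $O(\delta)+o(1)$ of the points $y_i$. By \eqref{eq:chain} and \eqref{eq:directions}, property (1) holds up to an error $O(\delta)$. So does (2), because the length of each link is at most a constant times our bound on its cost. The same bound controls the displacement and the radius of each link, up to $\eps\Lambda$, which gives (3). Finally let $\delta=\delta(\eps)$ tend to zero slowly.
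\end{proof}

\emph{Step 4: A single trajectory.} Let $\gamma\in H^1([0,1];\R^n)$. Apply Proposition \ref{prop:polygon} to the points $y_i=\gamma(ih)$, where $h=1/I$, and run the $i$-th curve during $[(i-1)h,ih]$. In that interval, the total integral of $\iota J^\eps$ equals $x_i^\eps-x_{i-1}^\eps$, which tends to $\Delta_i$. Let $h=h(\eps)\to0$ slowly. Using Jensen's inequality on each interval, we obtain curves with the following properties:
\begin{itemize}
\item $m_t^\eps$ and $J^\eps_t$ are supported within $o(1)$ of $\gamma_t$, uniformly in $t$;
\item the length over any time interval $S$ is at most $M\int_S|\dot\gamma|\,dt+o(1)$, uniformly in $S$;
\item $\iota J^\eps\to dt\otimes\dot\gamma_t\delta_{\gamma_t}$ narrowly;
\item $\limsup\cA_\eps(m^\eps,J^\eps)\le\int_0^1(N(\dot\gamma)+\eta|\dot\gamma|)^2dt$.
\end{itemize}
Under Assumption \ref{ass:coercive}, $M$ is independent of $\eta$. A further diagonal argument then gives the same properties with $\eta=0$.

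\medskip
\emph{Step 5: Superposition.} Let $(\rho,v\rho)$ be a finite action curve. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a probability measure $\Pi$ on trajectories, with time marginals $\rho_t$, which is concentrated on $H^1$ solutions of $\dot\gamma_t=v(t,\gamma_t)$.

Let $\Pi_k$ be the empirical measure of $k$ independent samples from $\Pi$. By the law of large numbers we can fix a realization for which $\Pi_k\to\Pi$ narrowly on $C([0,1];\R^n)$, and for which the integrals of the following functionals converge:
\begin{itemize}
\item $\int(N(\dot\gamma)+\eta|\dot\gamma|)^2dt$ and $\int|\dot\gamma|\,dt$;
\item $\int\zeta(t,\gamma_t)\cdot\dot\gamma_t\,dt$, for $\zeta$ in a countable dense subset of $C_c((0,1)\times\R^n;\R^n)$;
\item $\one_{\{\|\gamma\|_\infty>l\}}\int|\dot\gamma|\,dt$ and $\int_{[0,1/l]\cup[1-1/l,1]}|\dot\gamma|\,dt$, for $l\in\N$;
\item $\|\gamma\|_\infty^2$, if $\rho_0$ has finite second moment.
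\end{itemize}
Average the curves of Step 4 over $\Pi_k$, and let $k=k(\eps)\to\infty$ slowly. The lengths stay bounded, and the third family makes the fluxes tight in $(0,1)\times\R^n$. Hence $(m^\eps,J^\eps)\to(\rho,j)$, and $m_t^\eps\to\rho_t$ for every $t$.

If $\rho_0$ has finite second moment, then $\Pi_k\to\Pi$ in the $2$-Wasserstein distance on path space. This gives $\max_tW_2(m^\eps_t,\rho_t)\to0$. By convexity,
\[
\limsup_{\eps\to0}\cA_\eps(m^\eps,J^\eps)\le\int(N(v)+\eta|v|)^2\,d\rho .
\]
The right-hand side tends to $A(\rho,j)$ as $\eta\to0$, and $\eta=0$ is allowed under Assumption \ref{ass:coercive}. We have used only countably many almost sure events, none of which depends on $(\rho,j)$. \qed

\section{Proof of Theorem \ref{thm:sharp}}

For (1), take $a(z)=z$ and $r(z)=1+\max_{e\ni z}\sqrt{\sigma_e}$. Every path meeting $Q_z$ contains $z$, and $\beta_e\ge|e|/\sqrt{2n}$.

For (2), we hide long fast lanes inside thin expensive tubes, on a sparse sequence of scales.

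\medskip
\emph{Step 1: The weights.} Put $G=g^{1/(n-1)}$ and $K=5\sqrt n$. For $k\ge4$ choose $t_k$ with $2^{-k}\int_0^{t_k}G\ge K+1$. Choose primes $P_k\ge\max(t_k,2^k)$ with $P_{k+1}\ge8^kP_k$, and let $h_k=\lfloor2^{-k}P_k\rfloor$. For integers $s\ge1$ define
\[
b_k(s)=\sup\{t\in[0,t_k]:2^{-k}P_kG(t)\ge s\},\qquad\sup\emptyset=0 .
\]
This is nonincreasing in $s$ and vanishes for $s>h_k$. Moreover,
\begin{equation}\label{eq:walls}
\begin{gathered}
\#\{s:b_k(s)>t\}\le2^{-k}P_kG(t),\\
\sum_{s=1}^{h_k}b_k(s)\ge\int_0^{t_k}(2^{-k}P_kG-1)\,dt\ge KP_k .
\end{gathered}
\end{equation}

Let $U_k$ be independent and uniform in $(\Z/P_k\Z)^n$. Since the primes are distinct, translations act ergodically on $(U_k)_k$. The \emph{cores} of level $k$ are the sets $c+\{0,\dots,\lfloor P_k/4\rfloor\}e_1$ with $c\in U_k+P_k\Z^n$. The \emph{tube} around a core consists of the vertices $x$ whose $\ell^\infty$-distance $s(x)$ from the core is at most $h_k$.

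Discard every tube that meets a tube of higher level. The remaining tubes are disjoint. Set $\nu=1$ on their cores, $\nu(x)=\max(K,b_k(s(x)))$ on the rest of a remaining tube of level $k$, and $\nu=K$ elsewhere. Finally let $\sqrt{\sigma_{xy}}=\max(\nu(x),\nu(y))$.

For $1\le s\le h_k$, at most $P_k(3s)^{n-1}$ vertices lie within distance $s$ of a given core. So for $t\ge K$, \eqref{eq:walls} gives
\[
\PP(\sqrt{\sigma_e}>t)\le2\sum_{k\ge4}\big(3\cdot2^{-k}G(t)\big)^{n-1}\le g(t).
\]
By considering the second coordinate, the probability that a tube of level larger than $k$ meets $[-k^2P_k,k^2P_k]^n$ is at most
\[
\sum_{l>k}\frac{2h_l+2k^2P_k+1}{P_l}\le C2^{-k}.
\]
Almost surely, this happens for only finitely many $k$.

\medskip
\emph{Step 2: Cheap scales.} Let $\eps_k=1/P_k$. For large $k$, the core of level $k$ starting in $[0,P_k)^n$ is not discarded. Along a subsequence, its rescaled starting point converges to some $y$. Move a unit mass along this core by the two-point construction, spending equal time on each edge. The action is at most $16\cdot(1/4)^2=1$. These curves converge to the finite action curve
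\[
\rho_t=\delta_{y+te_1/4},\qquad j=\tfrac14e_1\rho .
\]

\emph{Step 3: Expensive scales.} On a remaining tube of level $k$ with starting point $c$, let $\phi(x)$ be the projection of $Kx_1$ onto the interval with center $Kc_1$ and radius $\sum_{s=1}^{s(x)}b_k(s)$. Outside these tubes let $\phi(x)=Kx_1$.

Then $\phi$ is constant on each core. By \eqref{eq:walls}, $\phi(x)=Kx_1$ where $s(x)=h_k$. Along any edge of a tube that is not in the core, $\phi$ changes by at most the larger of $K$ and the change of the radius. It follows that $|\nabla_e\phi|\le\sqrt{\sigma_e}$ on every edge of $\Z^n$. Thus $H(\phi)\le n$ for any choice of means.

On tubes of level at most $k$ we have $|\phi(x)-Kx_1|\le KP_k$. With $\eps_k'=1/(kP_k)$, Step 1 shows that $\eps'_k\phi(x/\eps_k')-Kx_1\to0$ locally uniformly. Apply Proposition \ref{prop:lower} with the single vector $p=Ke_1/\sqrt n$. Along $\eps'_k$, every sequence converging to $(\rho,j)$ satisfies
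\[
\liminf\cA_{\eps'_k}\ge\frac{K^2}{16n}=\frac{25}{16}>1 .
\]
So the lower and upper $\Gamma$-limits differ at $(\rho,j)$. \qed

\section{Proof of Theorem \ref{thm:examples}}

We use a block argument of the type found in \cite{AP}. In the percolation case, we work at first with all open edges, including those of finite clusters.

\medskip
\emph{Step 1: Good sites.} Write $\Lambda_z(s)=z+[-s,s]^n$. Shrink the graph by a large integer factor, and then choose a large constant $K$. We claim that there is a stationary field of events ``$z$ is good'', determined by the configuration in $\Lambda_z(5)$ and of probability as close to one as we wish, which imply:
\begin{enumerate}
\item[(a)] Every edge meeting $\Lambda_z(3)$ has length at most $\frac1{10}$, weight in $[1/K,K]$, and endpoints of degree at most $K$.
\item[(b)] $\Lambda_z(1)$ contains a path of diameter at least $\frac12$.
\item[(c)] Any two vertices lying on paths of diameter at least $\frac12$ in $\Lambda_z(2)$ are at $d$-distance at most $K$.
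\end{enumerate}

For supercritical percolation, a box of side $l$ contains, with probability tending to one, a crossing cluster and no other cluster of diameter at least $\delta l$, for any fixed $\delta>0$ \cite{AP,PP}. Require this for $\Lambda_z(1)$ and $\Lambda_z(2)$, together with bounds on the weights in $\Lambda_z(5)$.

For the Delaunay graph, attach weights to all pairs of points. Require that each cube of a fixed fine grid in $\Lambda_z(5)$ contains a point, and impose bounds on the number of points and on the weights in $\Lambda_z(5)$. Every Delaunay edge is a chord of an empty ball, so all edges meeting $\Lambda_z(4)$ are short. Following the Voronoi cells along a segment gives (b) and (c).

For good $z$, choose covariantly a vertex $h(z)$ on a path as in (b). Then $d(h(z),h(z'))\le K$ for good neighbors $z,z'$. Any path of large diameter that meets $Q_z$ has a subpath of diameter at least $\frac12$ in $\Lambda_z(2)$. It therefore comes within $d$-distance $K$ of $h(z)$.

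Call two sites $*$-adjacent if their $\ell^\infty$-distance is one. The good sites have a fixed range of dependence. By the Peierls argument we may thus assume that, for all $k$,
\begin{equation}\label{eq:peierls}
\PP\big(\text{some $*$-connected }\Gamma\ni0\text{ with }|\Gamma|=k\text{ has at least $k/2$ bad sites}\big)\le2^{-k}.
\end{equation}

\emph{Step 2: Assumption \ref{ass:graph}.} For a $*$-cluster $B$ of bad sites, its \emph{hull} $\bar B$ is the union of $B$ and the finite nearest-neighbor components of its complement. Let $\partial B$ be the set of sites outside $\bar B$ that are $*$-adjacent to $B$. These sites are good, and they form a nearest-neighbor connected set by a lemma of Kesten \cite{Kesten,Timar}.

Two hulls are nested or disjoint. If a hull contains a site of $\partial B$, then it contains $B$. By \eqref{eq:peierls}, the largest diameter $b(z)$ of a hull containing $z$, taken to be zero if there is none, has an exponential tail.

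If $z$ lies in no hull, put $a(z)=h(z)$. Otherwise let $\bar B$ be the maximal hull containing $z$, and put $a(z)=h(s)$ for the lexicographically first $s\in\partial B$. By maximality, the sites of $\partial B$ lie in no hull.

For neighbors $z,z'$, the two sites just chosen are thus equal, or adjacent, or both in one set $\partial B$. In particular all $a(z)$ lie in one unbounded component of the graph, which is $\cX$. Moreover, a path of diameter at least $C(1+b(z))$ that meets $Q_z$ also meets $Q_s$, with $s=z$ in the first case and with some $s\in\partial B$ in the second. Since $|\partial B|\le C(1+b(z))^n$, Assumption \ref{ass:graph} holds with
\[
r(z)=CK\Big(1+\max_{|z'-z|\le1}b(z')\Big)^n ,
\]
which has all moments.

Suppose that the weights are bounded. From $x\in\cX\cap Q_z$ follow an infinite self-avoiding path. By Assumption \ref{ass:graph}(2), it reaches a vertex within $d$-distance $r(z)$ of $a(z)$ without leaving $B(z,Cr(z))$. Hence
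\[
d(x,a(z))\le Cr(z)\,\#\big(\cX\cap B(z,Cr(z))\big).
\]
This has all moments, which is the hypothesis of Corollary \ref{cor:main}(3).

\medskip
\emph{Step 3: Assumption \ref{ass:coercive}.} Let $\gamma$ be a self-avoiding path from $a(0)$ to $a(z)$. Let $\Gamma$ consist of the sites $s$ such that $Q_s$ meets $\gamma$, together with a fixed lattice path joining the origin to a cube that contains $a(0)$. This set is connected. Its size $k$ tends to infinity in probability as $|z|\to\infty$, uniformly in $\gamma$.

By \eqref{eq:peierls} and the Borel--Cantelli lemma, $\gamma$ meets at least $k/3$ good cubes once $k$ is large. By (a), the edges of $\gamma$ near each of them contribute at least $1/(2K)$ to $\sum\beta_e$. Each edge is counted a bounded number of times, so $\sum_{e\in\gamma}\beta_e\ge ck$.

It remains to prove that $\sum_{e\in\gamma}|e|\le Ck$ for large $k$, with deterministic $C$. This is clear for percolation. For the Delaunay graph we use the theorem on greedy lattice animals \cite{CGGK}: if $X_s\ge0$ are i.i.d.\ with all moments finite, there is a constant $C$ such that almost surely $\sum_{s\in\Gamma}X_s\le C|\Gamma|$ for all sufficiently large connected $\Gamma\ni0$.

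Let $n_s$ be the number of points in $Q_s$, and let $V_s$ be the largest length of an edge with an endpoint in $Q_s$, or zero if there is none. Then
\[
\sum_{e\in\gamma}|e|\le\sum_{s\in\Gamma}n_sV_s\le\sum_{s\in\Gamma}n_s^2+\sum_{s\in\Gamma}V_s^2 .
\]
The first sum on the right is at most $Ck$.

For the second, fix $l_0\in\N$. If $V_s\ge2\sqrt n\,2^{l_0}$, there is an empty ball of diameter $V_s$ touching $Q_s$. In it we select an empty dyadic cube of side $2^l\ge V_s/(4\sqrt n)$, with $l\ge l_0$. A cube of side $2^l$ is selected by at most $C2^{ln}$ sites. Let $\Sigma$ be the sum of $2^{l(n+2)}$ over the distinct cubes selected by sites of $\Gamma$. Then
\[
\sum_{s\in\Gamma}V_s^2\le C4^{l_0}k+C\Sigma .
\]

Write the Poisson process as a union of independent Poisson processes $\cX^l$, $l\ge0$, where $\cX^l$ carries the fraction $2^{-l-1}$ of the intensity. Let $X_s$ be the sum of $2^{l(n+2)}$ over all $l$ such that $s$ is the lowest corner of a dyadic cube of side $2^l$ containing no point of $\cX^l$. The $X_s$ are independent. Since $n\ge2$, the $l$-th event has probability at most $\exp(-c2^l)$. So the $X_s$ are stochastically dominated by one law with all moments finite.

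Join $\Gamma$ to the lowest corners of the selected cubes by lattice paths. This gives a connected set $\Gamma'$ with $|\Gamma'|\le k+C2^{-l_0}\Sigma$. Therefore
\[
\Sigma\le\sum_{s\in\Gamma'}X_s\le C|\Gamma'|\le Ck+C2^{-l_0}\Sigma ,
\]
where $C$ does not depend on $l_0$. Choosing $l_0$ large gives $\Sigma\le Ck$, which completes the proof. \qed

\end{document}
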